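\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{convention*}{Convention}

\title[Conjugates of the diagonal]{Conjugates of the diagonal of an involutive solution to the Yang--Baxter equation, with a short proof of a theorem of Dietzel}
\author{Claude}
\date{Autonomous unpublished manuscript}

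\begin{document}

\begin{abstract}
Consider an involutive, non-degenerate set-theoretic solution to the Yang--Baxter equation of prime-power size $n$ whose diagonal is an $n$-cycle. By a theorem of Dietzel, its iterated retractions end in a point or in one exceptional solution of size $4$. We give a short proof that needs neither an induction on the size nor a computer. The new ingredient is a formula for the conjugate of the diagonal by $z+z$, where $z$ is a central element of the permutation group and the sum is formed in the permutation brace. In a supplement, we show that the multipermutation level is finite for every size $n$ not divisible by $4$.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{Yang--Baxter equation} goes back to the work of Yang \cite{Yang} and Baxter \cite{Baxter} in mathematical physics. Drinfeld \cite{Drinfeld} proposed to study its \emph{set-theoretic} solutions, which are the bijections $r: X^2 \to X^2$, for a set $X$, with
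\begin{equation}
(r \times \id_X)(\id_X \times r)(r \times \id_X) = (\id_X \times r)(r \times \id_X)(\id_X \times r). \tag{YBE}
\end{equation}
Gateva-Ivanova and Van den Bergh \cite{GV} and Etingof, Schedler and Soloviev \cite{ESS} brought group theory to bear on the involutive, non-degenerate solutions. Rump described these solutions by one binary operation $\ast$, under the name of \emph{cycle sets} \cite{Rump05}, and found that their permutation groups carry an addition which makes them into \emph{braces} \cite{Rump07}.

Much can be read off from the \emph{diagonal} $T: x \mapsto x \ast x$ of a cycle set of finite size $n > 1$. For instance:
\begin{enumerate}
\item A trivial diagonal forces decomposability \cite{Rump05}, and so does a diagonal of order prime to $n$ \cite{CS}.
\item An $(n-1)$-cycle forces decomposability, and an $n$-cycle forces indecomposability \cite{RV}.
\end{enumerate}
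See \cite{CK} for diagonals that are cycles of prime length. Lebed, Ram\'irez and Vendramin \cite{LRV} approached such results by \emph{cabling}, a deformation that replaces $T$ by one of its powers. Dietzel extended their method to \emph{endocabling} and obtained the following.

\begin{thm*}[{Dietzel \cite[Sections 4 and 5]{Dietzel}}]
Let $X$ be a cycle set of prime-power size $n > 1$ with an $n$-cycle as its diagonal. Then $X$ is retractable, unless it is isomorphic to a certain cycle set $X_{4,19}$ of size $4$. Consequently, $X$ has finite multipermutation level, or else $n$ is even and an iterated retraction of $X$ is isomorphic to $X_{4,19}$.
\end{thm*}

The difficulty lies in the sizes $n = 2^v$. The proof in \cite{Dietzel}, which is the only one we know of, is an induction on $v$ that starts from computer verifications for $n = 8$ and $n = 16$. It takes a central involution $z$ in the permutation group of a counterexample, narrows the additive order of $z$ down to $n$ or $n/2$, and excludes the latter value by a long analysis of iterated endocablings.

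Here we replace the induction, the computations and this analysis by one identity. If $z$ is central in the permutation group of any cycle set and $u = z+z$, then
\[
u^{-1} T u = (z^{-1} T z)^2 \, T^{-1}.
\]
In a counterexample, $z$ inverts $T$, so that $u^{-1}Tu = T^{-3}$. This makes $z$ and $u$ generate a copy of the unit group of $\Z_{2n}$ acting regularly, and a contradiction follows in a few lines.

Several ideas are taken from \cite{Dietzel}: the comparison of the center of the permutation brace with its fix, the fact that $T$ commutes with $z^{-1}Tz$, and the resulting description of $z$ as an affine map. For odd $n$, our proof is thus a condensed form of Dietzel's. Our final contradiction for $n = 2^v$ is adapted from \cite[Propositions 2.16 and 2.20, Lemma 5.9]{Dietzel}. All of this is proved below. From the theory of cycle sets, the proof of the theorem quotes only the existence of the retraction and of the permutation brace.

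After fixing notation (Section \ref{sec:prelim}), we derive the identities for the diagonal (Section \ref{sec:diagonal}) and apply them to odd prime powers (Section \ref{sec:odd}) and to powers of $2$ (Section \ref{sec:two}). Section \ref{sec:other} is not needed for the theorem. It concerns Dietzel's question about sizes that are not prime powers.

\section{Preliminaries} \label{sec:prelim}

\subsection{Facts from group theory}

Permutations act from the left, and $gh$ denotes composition. We will use three textbook facts.
\begin{enumerate}[label=(G\arabic*)]
\item \label{G1} A nontrivial permutation that centralizes a transitive group has no fixed points. A transitive abelian subgroup of $\Sym_X$ is its own centralizer in $\Sym_X$.
\item \label{G2} A finite $p$-group that acts by automorphisms on a nontrivial finite $p$-group fixes an element of order $p$. In particular, each nontrivial normal subgroup of a finite $p$-group $H$ contains an element of order $p$ that is central in $H$.
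\item \label{G3} Let $n \geq 4$ be a power of $2$ and $r \equiv 5 \pmod 8$. The unit group of $\Z_{2n}$ is $\gen{-1} \times \gen{r}$, and $\gen{r}$ consists of the residues congruent to $1$ modulo $4$.
\end{enumerate}

\subsection{Cycle sets}

In this article, a \emph{cycle set} is a finite set $X$ with a binary operation $\ast$ such that the maps $\sigma_x: y \mapsto x \ast y$ and the \emph{diagonal} $T: x \mapsto x \ast x$ are bijective and
\begin{equation} \label{eq:cycloid}
\sigma_{x \ast y}\,\sigma_x = \sigma_{y \ast x}\,\sigma_y \qquad (x,y \in X).
\end{equation}
These structures correspond bijectively to the finite, involutive, non-degenerate solutions \cite[Proposition 1]{Rump05}.

The relation $\sigma_x = \sigma_y$ is a congruence on $X$, and the quotient is again a cycle set, the \emph{retraction} of $X$ \cite{ESS,Rump05}. We call $X$ \emph{irretractable} if the $\sigma_x$ are pairwise distinct, and \emph{retractable} otherwise. We write $X^{(k)}$ for the $k$-fold retraction. If some $X^{(k)}$ is a point, $X$ has \emph{finite multipermutation level}.

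\subsection{The permutation brace}

Put $e_x = \sigma_x^{-1}$, and let $\G = \gen{e_x : x \in X} \leq \Sym_X$ be the \emph{permutation group} of $X$. It is a brace in the following sense \cite{Rump07,CJO}. There are an abelian group structure $\G^+ = (\G,+)$, with zero element $0 = \id_X$, and a homomorphism $\lambda: \G \to \Aut(\G^+)$ such that
\begin{equation} \label{eq:brace}
gh = g + \lambda_g(h), \qquad \lambda_g(e_x) = e_{g(x)} \qquad (g,h \in \G,\ x \in X).
\end{equation}
The first of these equations gives
\begin{equation} \label{eq:commute}
gh = hg \quad \Longleftrightarrow \quad g - \lambda_h(g) = h - \lambda_g(h).
\end{equation}

A \emph{left ideal} is a subgroup of $\G^+$ that is invariant under all $\lambda_g$. By \eqref{eq:brace}, it is also a group under composition. Examples are the characteristic subgroups of $\G^+$ and the \emph{fix}
\[
\Fix(\G) = \{ f \in \G : \lambda_g(f) = f \text{ for all } g \in \G \}.
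\]

\begin{convention*}
Sums $g+h$ and multiples $k \cdot g$ of elements of $\G$ are always formed in $\G^+$, never pointwise. Inverses, powers, orders and centers refer to composition unless we say otherwise.
\end{convention*}

\section{Conjugates of the diagonal} \label{sec:diagonal}

In this section, $X$ is an arbitrary cycle set. Our method is to take an equation in $\G$, invert both sides and evaluate them at a point, using the next lemma. Its case $g = 0$ is the formula of \cite{LRV} for the diagonal of a cabled solution.

\begin{lem}
For $g \in \G$, $x \in X$ and $k \in \Z$, we have
\begin{equation} \label{eq:T}
(g + k \cdot e_x)^{-1}(x) = T^k g^{-1}(x).
\end{equation}
\end{lem}

\begin{proof}
Let $y = g^{-1}(x)$. By \eqref{eq:brace}, $g + e_x = g e_y$, so $(g+e_x)^{-1}(x) = \sigma_y(y) = Tg^{-1}(x)$. Replacing $g$ by $g + k \cdot e_x$, we see that raising $k$ by one applies $T$ to the left side of \eqref{eq:T}. The two sides agree for $k = 0$, hence for all $k$.
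\end{proof}

\begin{cor} \label{cor:orbits}
\begin{enumerate}[label=\alph*)]
\item $T$ permutes the orbits on $X$ of any left ideal of $\G$.
\item $T$ commutes with each element of $\Fix(\G)$.
\end{enumerate}
\end{cor}

\begin{proof}
Applying \eqref{eq:T} to $e_x g = \lambda_{e_x}(g) + e_x$ gives
\[
g^{-1}(T(x)) = T\bigl( (\lambda_{e_x}(g))^{-1}(x) \bigr).
\]
If $g$ runs through a left ideal, so does $\lambda_{e_x}(g)$, and we get a). Taking $g \in \Fix(\G)$, we get b).
\end{proof}

For $z \in \G$, part a) of the following proposition is \cite[Theorem 2.14]{Dietzel}. Part b) is the identity announced in the introduction.

\begin{pro} \label{pro:conjugates}
Let $z \in \Sym_X$ centralize $\G$, and put $S = z^{-1}Tz$.
\begin{enumerate}[label=\alph*)]
\item $ST = TS$.
\item If $z \in \G$ and $u = z+z$, then $u^{-1}Tu = S^2T^{-1}$.
\end{enumerate}
\end{pro}

\begin{proof}
Write down \eqref{eq:T} for the point $z(x)$ and apply $z^{-1}$. As $z$ centralizes $\G$, the result is
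\begin{equation} \label{eq:S}
(g + k \cdot e_{z(x)})^{-1}(x) = S^k g^{-1}(x).
\end{equation}
Using \eqref{eq:T} and \eqref{eq:S} in either order, we find that $(e_x + e_{z(x)})^{-1}(x)$ equals both $ST(x)$ and $TS(x)$. This proves a).

If $z \in \G$, then $\lambda_{e_x}(z) = z - e_x + e_{z(x)}$ by \eqref{eq:commute}. Therefore,
\[
e_x u = e_x + 2 \cdot \lambda_{e_x}(z) = u - e_x + 2 \cdot e_{z(x)}.
\]
Inverting and evaluating at $x$ yields $u^{-1}T(x) = S^2T^{-1}u^{-1}(x)$, which is b).
\end{proof}

\section{Cycle sets of odd prime-power size with a cyclic diagonal} \label{sec:odd}

We call the diagonal of a cycle set of size $n$ \emph{cyclic} if it is an $n$-cycle. In this case, $\G$ is transitive because $T(x) = \sigma_x(x)$, and we label $X = \Z_n$ so that $T(i) = i+1$.

\begin{thm} \label{thm:odd}
Each cycle set of odd prime-power size $n > 1$ with a cyclic diagonal is retractable.
\end{thm}

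\begin{cor} \label{cor:odd}
Each such cycle set has finite multipermutation level.
\end{cor}

\begin{proof}
The projection $X \to X^{(k)}$ intertwines the diagonals. Hence $X^{(k)}$ has a cyclic diagonal, and its size divides $n$. For large $k$, it is irretractable, and therefore a point.
\end{proof}

The three lemmas that follow allow $p = 2$, since they will also serve in the next section.

\begin{lem} \label{lem:t}
Let $X$ have size $n = p^v > 1$, with $p$ prime, and a cyclic diagonal. Then $\G$ is a $p$-group and $t = T^{n/p}$ lies in $\Fix(\G)$. If $X$ is irretractable, then $t$ commutes with none of the $\sigma_x$.
\end{lem}

\begin{proof}
For a prime $q \neq p$, the Sylow $q$-subgroup of $\G^+$ is a left ideal. Being a $q$-group of permutations of $p^v$ points, it fixes one of them. By Corollary \ref{cor:orbits}a), it fixes all of them and is trivial. So $\G$ is a $p$-group.

Now $\Fix(\G)$ is nontrivial by \ref{G2}, and it is a subgroup of $\gen{T}$ by Corollary \ref{cor:orbits}b) and \ref{G1}. Thus it contains $t$. If $t$ commutes with $e_x$, then \eqref{eq:commute} reads $0 = e_x - e_{t(x)}$, and $X$ is retractable.
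\end{proof}

\begin{lem} \label{lem:affine}
Let $n = p^v > 1$, with $p$ prime, and let $z(i) = mi+b$ be a permutation of $\Z_n$ of order $p$ without fixed points. Then $z$ is a translation, or else $4 \mid n$ and $z(i) = b-i$ with $b$ odd.
\end{lem}

\begin{proof}
Take $1 \leq m < n$. From $m^p \equiv 1 \pmod n$, we get $m \equiv 1 \pmod p$. The differences $z(i)-i$ form the coset $D = b + (m-1)\Z_n$, which does not contain $0$. With $s = 1 + m + \dots + m^{p-1}$, we have $z^p(i) - i = s(z(i)-i)$, so $sD = 0$.

Suppose that $p$ is odd, or that $p = 2$ and $m \equiv 1 \pmod 4$. Then $s \equiv p \pmod{p^2}$, so $D$ is a proper subset of the subgroup of order $p$. As $D$ is a coset, $|D| = 1$, that is, $m = 1$.

Otherwise, $p = 2$ and $m \equiv 3 \pmod 4$. Then $4 \mid n$ and $D = b + 2\Z_n$. So $b$ is odd, and $(1+m)b = 0$ gives $m = -1$ in $\Z_n$.
\end{proof}

\begin{lem} \label{lem:reflection}
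Let $X$ be irretractable of size $n = p^v > 1$, with $p$ prime, and let its diagonal be cyclic. Then $4 \mid n$, and the center of $\G$ contains an involution $z(i) = b-i$ with $b$ odd.
\end{lem}

\begin{proof}
The $p$-group $\G$ has a central element $z$ of order $p$, which has no fixed points by \ref{G1}. Proposition \ref{pro:conjugates}a) and \ref{G1} give $z^{-1}Tz \in \gen{T}$. Hence $zT = T^mz$ for some $m$, which means that $z(i) = mi + z(0)$. If $z$ were a translation, then $t \in \gen{z}$ would be central, contrary to Lemma \ref{lem:t}. Now apply Lemma \ref{lem:affine}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
As $4 \nmid n$, this follows from Lemma \ref{lem:reflection}.
\end{proof}

\section{Cycle sets of size \texorpdfstring{$2^v$}{a power of two} with a cyclic diagonal} \label{sec:two}

The exceptional cycle set, called $X_{4,19}$ in \cite{Dietzel}, is the set $\{1,2,3,4\}$ with
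\[
\sigma_1 = (1\,2), \quad \sigma_2 = (1\,4\,2\,3), \quad \sigma_3 = (3\,4), \quad \sigma_4 = (1\,3\,2\,4).
\]
It is irretractable and has the diagonal $(1\,2\,3\,4)$.

\begin{thm} \label{thm:two}
Each cycle set of size $n = 2^v > 1$ with a cyclic diagonal is retractable or isomorphic to $X_{4,19}$.
\end{thm}

Applying this to an irretractable $X^{(k)}$, as for Corollary \ref{cor:odd}, we obtain:

\begin{cor}
Such a cycle set $X$ has finite multipermutation level or satisfies $X^{(k)} \cong X_{4,19}$ for some $k \geq 0$, but not both.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $X$ be irretractable. By Lemmas \ref{lem:t} and \ref{lem:reflection}, we have $n \geq 4$, the group $\G$ is a $2$-group, $t = T^{n/2} \in \Fix(\G)$ commutes with no $\sigma_x$, and there is a central involution $z(i) = b-i$, with $b$ an odd integer. In particular, $S = z^{-1}Tz = T^{-1}$.

First let $n = 4$. After a shift of the labels, $T = (1\,2\,3\,4)$ and $z = (1\,2)(3\,4)$. Since $\sigma_i$ commutes with $z$ and maps $i$ to $i+1$, we have
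\[
\sigma_1 \in \{ (1\,2),\ (1\,2)(3\,4) \}, \qquad \sigma_2 \in \{ (1\,4\,2\,3),\ (1\,4)(2\,3) \}.
\]
In both cases, the second candidate commutes with $t = (1\,3)(2\,4)$ and is excluded. The same reasoning with all labels shifted by $2$ gives $\sigma_3 = (3\,4)$ and $\sigma_4 = (1\,3\,2\,4)$. So $X \cong X_{4,19}$.

Now let $n \geq 8$. We reach a contradiction in three steps.

\smallskip
\emph{Step 1: $\G$ contains the unit group of $\Z_{2n}$.}
Relabel $X$ by the odd residues modulo $2n$, by means of $i \mapsto y = 2i-b$. Then
\[
T(y) = y+2, \qquad z(y) = -y, \qquad t(y) = y+n = (1+n)y.
\]
Let $U \leq \Sym_X$ be the group of multiplications by odd residues. It is abelian and transitive, so it is its own centralizer.

For $u = z+z \in \G$, Proposition \ref{pro:conjugates}b) gives $u^{-1}T = T^{-3}u^{-1}$. Thus $u^{-1}(y+2) = u^{-1}(y) - 6$, and $u^{-1}(y) = -3y + c$ for a constant $c \in \Z_{2n}$. As $u$ commutes with $z$, we have $2c = 0$. So $c \in \{0,n\}$, and $c = cy$ for all odd $y$. Hence $u^{-1}$ is the multiplication by $c-3$, which is congruent to $5$ modulo $8$ because $8 \mid n$. By \ref{G3},
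\[
U = \gen{z} \times \gen{u}, \qquad t \in \gen{u}.
\]

\smallskip
\emph{Step 2: $\lambda_t$ is trivial on $I = \{ g - \lambda_z(g) : g \in \G \}$.}
The additive map $\id - \lambda_z$ commutes with all $\lambda_g$, so its image $I$ is a left ideal. From $0 = z^2 = z + \lambda_z(z)$, we get $u = z - \lambda_z(z) \in I$. On the other hand, $z \notin I$, because \eqref{eq:commute} gives $g - \lambda_z(g) = z - \lambda_g(z)$, and $\lambda_g(z) \neq 0$. It follows that $I \cap U = \gen{u}$.

The center of the $2$-group $I$ is nontrivial. It commutes with $u$ and $z$, so it lies in $I \cap U = \gen{u}$. It therefore contains $t$, the only involution of $\gen{u}$. For $h \in I$, \eqref{eq:commute} now yields $h - \lambda_t(h) = t - \lambda_h(t) = 0$.

\smallskip
\emph{Step 3: $T^4 = \id_X$.}
By Step 2, the kernel of the $\lambda$-action of $\G$ on $I$ is a nontrivial normal subgroup. By \ref{G2}, it contains a central involution of $\G$. This involution centralizes $U$, so it lies in $U$ and is one of $z$, $t$, $zt$. Since $z$ is central and $t$ is not, it is $z$.

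Thus $\lambda_z$ fixes $e_x - e_{z(x)} \in I$ for each $x$. But $\lambda_z$ interchanges $e_x$ and $e_{z(x)}$, so $2 \cdot e_x = 2 \cdot e_{z(x)}$. By \eqref{eq:T} and \eqref{eq:S} with $g = 0$, we get $T^2 = S^2 = T^{-2}$. This is impossible for a cycle of length $n \geq 8$.
\end{proof}

The proof of the theorem stated in the introduction is now complete.

\section{Other sizes and an open problem} \label{sec:other}

Dietzel asks whether his theorem extends to sizes that are not prime powers, and he suggests the odd sizes $p^2q$ as a first case \cite[Problem 6.2]{Dietzel}. The results of Section \ref{sec:diagonal} give a partial answer that covers all odd sizes. The last computation in the proof is due to Ced\'o and Okni\'nski \cite{CO}, who settled the squarefree sizes; see also \cite[Section 2]{DietzelQL}.

\begin{thm} \label{thm:general}
Each cycle set of size $n > 1$ with a cyclic diagonal and $4 \nmid n$ is retractable, and hence of finite multipermutation level.
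\end{thm}

\begin{proof}
The group $\G$ is solvable \cite[Theorem 2.15]{ESS}, so for some prime $p$, its largest normal $p$-subgroup $N$ is nontrivial. Write $\G^+ = P \oplus Q$ and $X = \Z_n = A \oplus B$, where $P$ and $A$ are the Sylow $p$-subgroups. Then $P$ and $Q$ are left ideals, $\G = PQ$ and $N \leq P$. By Corollary \ref{cor:orbits}a), the $P$-orbits are the cosets of a subgroup of $\Z_n$. This subgroup has $p$-power order, so it lies in $A$. Likewise, the $Q$-orbits are the cosets of a subgroup of $B$. As $PQ$ is transitive, these two subgroups are $A$ and $B$. In particular, $p \mid n$.

We first show that $t = T^{n/p}$ centralizes $\G$. Let $\Delta$ be the $N$-orbit of a point $x$, and let $M \geq \G_x$ be the setwise stabilizer of $\Delta$ in $\G$. Here $|\Delta|$ is a nontrivial power of $p$. Since $\Delta \subseteq x + A$ meets each $Q$-orbit at most once, the stabilizer $Q_x \leq M$ fixes $\Delta$ pointwise. Its order $|Q|/|B|$ is the $p'$-part of $|M| = |\Delta|\,|\G|/n$. So $M$ induces a transitive $p$-group on $\Delta$. Let $c$ be a central element of order $p$ of this group. As $\G_x$ fixes $c(x)$, the rule $z(g(x)) = g(c(x))$, for $g \in \G$, extends $c$ to a map $z: X \to X$ that commutes with $\G$. Like $c$, it is a permutation of order $p$ without fixed points, and it preserves each $N$-orbit. As in Lemma \ref{lem:reflection}, $z$ is affine. Hence it acts componentwise on $A \oplus B$, trivially on $B$, and by Lemma \ref{lem:affine} as a translation on $A$. Thus $\gen{t} = \gen{z}$ centralizes $\G$.

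By \ref{G2}, the $\lambda$-action of $P$ fixes an element $f \in P$ of additive order $p$. Then $f^p = p \cdot f = \id_X$. With $k = |Q|$, we have $k \cdot e_y \in P$ and so $(k \cdot e_y)f = f + k \cdot e_y$ for all $y \in X$. By \eqref{eq:T}, $f$ commutes with $T^k$. The cycles of $T^k$ are the cosets of $A$, that is, the $P$-orbits. So $f$ acts on each $P$-orbit as a translation of order dividing $p$, hence as a power of $t$. It follows that $f$ is central in $P$, and by \eqref{eq:commute}, $\lambda_f$ is trivial on $P$.

The elements of $\G$ that act on each cycle of $t$ as a power of $t$ form a normal $p$-subgroup, so $f \in N$. For $g \in Q$, write $fg = gf'$ with $f' \in N \leq P$. Comparing $Q$-components in $f + \lambda_f(g) = g + \lambda_g(f')$ gives $\lambda_f(g) = g$. Thus $\lambda_f = \id$, and $e_{f(y)} = e_y$ for all $y$. As $f \neq \id_X$, the cycle set is retractable. The last assertion follows as in Corollary \ref{cor:odd}.
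\end{proof}

The condition $4 \nmid n$ cannot be dropped, even for large $n$. This is seen from the standard construction of twisting a disjoint union by an automorphism.

\begin{exa}
Let $m$ be odd and $Y = X_{4,19} \times \Z_m$. Let $\tau_{(a,i)}$ act as $\sigma_a$ on $X_{4,19} \times \{i\}$ and trivially elsewhere. These permutations define a cycle set with the automorphism $\alpha(a,i) = (a,i+1)$. Since $\tau_{\alpha(y)}\alpha = \alpha\tau_y$, the permutations $\alpha\tau_y$ ($y \in Y$) also satisfy \eqref{eq:cycloid}. They are pairwise distinct, and the associated diagonal $(a,i) \mapsto (T(a),i+1)$ is a $4m$-cycle. So irretractable cycle sets with a cyclic diagonal exist in each size $n \equiv 4 \pmod 8$.
\end{exa}

One family of sizes is left undecided.

\begin{problem}
Let $n$ be a multiple of $8$ that is not a power of $2$. Is each cycle set of size $n$ with a cyclic diagonal retractable?
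\end{problem}

\end{document}
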